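\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Arithmetic progressions in convex sets via the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom, F\"uhrer, and Roche-Newton showed that a convex set $A$ can contain $\Omega(\abs{A}^{3/2})$ three-term arithmetic progressions. This note gives a short proof, in which $A$ is the set of points where a slightly perturbed logarithm takes integer values.
\end{abstract}

\maketitle

\section{Introduction}

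A finite set $A=\{a_1<\cdots<a_n\}$ of real numbers is called convex if each gap is longer than the one before, that is,
\[
a_i-a_{i-1}<a_{i+1}-a_i\quad\textrm{ for }\quad 1<i<n.
\]
For example, an increasing and strictly convex function maps any finite run of consecutive integers to a convex set. Such sets are expected to have little additive structure. A conjecture attributed to Erd\H{o}s predicts that\footnote{We write $X\gg Y$, $Y\ll X$, $X=\Omega(Y)$, or $Y=O(X)$ when $\abs{Y}$ is at most an absolute constant times $X$. A subscript lists parameters on which the constant may depend, and $X\asymp Y$ stands for $X\ll Y\ll X$.} $\abs{A+A}\gg\abs{A}^{2-o(1)}$, and Cushman, Demeter, and Wu \cite{CDW26} have recently obtained the exponent $8/5-o(1)$.

Structure can also be measured by counting three-term arithmetic progressions. Schoen \cite{Sc14} showed that every real number has $O(\abs{A}^{2/3})$ representations as a sum of two elements of a convex set $A$, so that $A$ contains $O(\abs{A}^{5/3})$ such progressions. In the other direction, the main result of Bloom, F\"uhrer, and Roche-Newton \cite{BFR26} is the following.

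\begin{theorem}[Bloom--F\"uhrer--Roche-Newton \cite{BFR26}]\label{thm:main}
There exist convex sets $A\subset\bbr$ of arbitrarily large size in which the number of non-trivial three-term arithmetic progressions is $\gg\abs{A}^{3/2}$.
\end{theorem}

The proof in \cite{BFR26}, which is the only earlier one that we know, follows Ruzsa and Zhelezov \cite{RuZh19} in gluing short convex sets end to end (a method also used by Bhowmick, Lund, and Roche-Newton \cite{BLR24}). Its blocks consist of values of the quadratics $ax^2+\ell(x+n)$ for $m\leq\ell<2m$. One solves a congruence modulo each $\ell$ to decide where a block should end and the next begin, estimates the resulting ranges, and takes $a$ small enough for a pair of inequalities to hold at every junction.

The purpose of this note is to give a simpler proof, which has none of these steps. It starts from a geometric progression, viewed as the set of $x\in[m,2m]$ at which $\log_q x$ is an integer. If every integer $m\leq\ell<2m$ belonged to this set, then so would the dilates $q^k\cdot\{m,\ldots,2m-1\}$ for small $k\geq0$, and each dilate is an arithmetic progression. We arrange this by subtracting from $\log_q x$ a constant less than $1$ near each $\ell$. When $q$ is close to $1$ the function $\log_q x$ is so concave that it survives this correction, and the convexity of the whole set follows from one estimate for a second derivative.

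The plan of finding about $\abs{A}^{1/2}$ disjoint progressions, each of length about $\abs{A}^{1/2}$, is taken from \cite{BFR26}; what is new is the way in which the convex set is produced. Two other ingredients have precedents elsewhere. Fu, Ren, and Wang \cite{FRW23} constructed convex sequences by sampling a convex function fitted to prescribed points, and the product of an arithmetic progression with a geometric progression is familiar from a sum-product example of Balog and Wooley \cite{BaWo17}. No result from any of these papers is needed below.

In Section~\ref{sec-construction} we carry out the construction and deduce Theorem~\ref{thm:main}, together with its extension to longer progressions.

\section{Constructing a convex set from the logarithm}\label{sec-construction}

We obtain Theorem~\ref{thm:main} from a statement about long progressions. This statement contains the general construction of \cite[Section~2]{BFR26}, which gives $n/(4m)$ disjoint progressions of length $m$ in a convex set of size $\asymp n$ whenever $n\geq 8m^2$.

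\begin{theorem}\label{thm:general}
Let $m,n\in\bbn$ satisfy $n\geq m^2$. There exist $q>1$ and a convex set $A\subset\bbr$ with $\abs{A}\asymp n$ such that the arithmetic progressions
\[
P_k=\{\ell q^k:\ell=m,\ldots,2m-1\},\qquad k=0,1,\ldots,\floor{n/m},
\]
are pairwise disjoint subsets of $A$.
\end{theorem}

\begin{proof}
Fix, independently of $m$ and $n$, a smooth function $\phi:\bbr\to[0,1]$ which equals $0$ on $(-\infty,1/2]$ and $1$ on $[3/4,\infty)$, and a constant $C\geq1$ which bounds $\abs{\phi'}$ and $\abs{\phi''}$. Put $N=8Cn$ and $q=e^{1/N}$, and let $\theta_\ell\in[0,1)$ be the fractional part of $N\log\ell$. Define $g:[m,2m]\to\bbr$ by setting, for each integer $m\leq\ell<2m$,
\[
g(x)=N\log x-\theta_\ell-(\theta_{\ell+1}-\theta_\ell)\,\phi(x-\ell)
\quad\textrm{ for }\quad \ell\leq x\leq\ell+1.
\]
Near an integer $\ell$, on either side, this formula reads $N\log x-\theta_\ell$, so $g$ is well defined and smooth. Our set is
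\[
A=\{x\in[m,2m]: g(x)\in\bbz\}.
\]
Since $\abs{\theta_{\ell+1}-\theta_\ell}<1$ and $N\geq 8Cm^2$, throughout $[m,2m]$ we have
\[
g'(x)\geq\frac{N}{2m}-C>0
\quad\textrm{ and }\quad
g''(x)\leq-\frac{N}{4m^2}+C<0.
\]
Thus $g$ is increasing and strictly concave, so $g^{-1}$ is increasing and strictly convex. As $A$ is the image under $g^{-1}$ of the integers in $[g(m),g(2m)]$, it is a convex set of size $N\log2+O(1)\asymp n$.

Now take integers $m\leq\ell<2m$ and $0\leq k\leq n/m$. Then $1\leq q^k\leq e^{1/(8m)}\leq1+\frac{1}{4m}$, so $\ell q^k$ lies in $[\ell,\ell+\frac12]$, where $\phi(x-\ell)$ vanishes. Therefore
\[
g(\ell q^k)=(N\log\ell-\theta_\ell)+k\in\bbz,
\]
that is, $\ell q^k\in A$. The $P_k$ are disjoint because the number $\ell q^k$ determines $\ell$, which is its integer part, and hence also $k$.
\end{proof}

The extreme case $n=m^2$ gives the next corollary, also first proved in \cite{BFR26}. Theorem~\ref{thm:main} is the case $r=3$.

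\begin{corollary}\label{cor:count}
Fix $r\geq3$. For every integer $m\geq2r$ there is a convex set $A\subset\bbr$ with $\abs{A}\asymp m^2$ in which the number of non-trivial $r$-term arithmetic progressions is $\gg_r\abs{A}^{3/2}$.
\end{corollary}

\begin{proof}
With $n=m^2$, Theorem~\ref{thm:general} provides a convex set $A$ of size $\asymp m^2$ containing $m$ disjoint progressions of length $m$. Inside each of these we obtain an $r$-term progression by starting at any of the first $\floor{m/2}$ terms and advancing $d$ terms at a time, for any integer $1\leq d\leq m/(2r)$. In total this gives
\[
m\floor{\frac m2}\floor{\frac{m}{2r}}\gg_r m^3\asymp\abs{A}^{3/2}
\]
distinct progressions.
\end{proof}

\begin{remark}
Although the construction uses logarithms, the set in Corollary~\ref{cor:count} can be taken to consist of integers. The progressions in $A$ are described by a system of equations $a_i+a_j=2a_k$, and the rational solutions of this system are dense among its real solutions. The inequalities $0<a_2-a_1<a_3-a_2<\cdots$ are strict, so they persist at any sufficiently close rational solution. Clearing denominators gives a convex set of integers of the same size with at least as many progressions.
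\end{remark}

\end{document}
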